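\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{\textsc{Sharp bounds on the curvaton and quantum gravity effect in chaotic inflation from the signs of the Wilson coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higher dimension operators and a curvaton can both lower the tensor-to-scalar ratio $r$ of chaotic inflation. We bound the effect of an arbitrary tower of operators, to all orders in the Wilson coefficients and at leading order in slow roll. If the coefficients of the potential change sign at most $j$ times, the $j$-th logarithmic derivative of the inflaton spectrum obeys a sharp upper bound, under a sign condition on the lower derivatives of the potential. A polynomial of degree $j+2$ attains the bound, and every smaller value also occurs. For at most 60 e-folds and $r\le0.036$, one sign change gives $n_s<0.954$, which the data exclude. Two sign changes can give the observed $n_s$, but only with a negative running. We also obtain the least curvaton contribution that rescues one sign change. For $r\le10^{-3}$ the running separates the simplest curvaton and quantum gravity explanations.
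\end{abstract}

\section{Introduction}

Chaotic inflation with a monomial potential \cite{linde} is the simplest model of the origin of the primordial perturbations, but it predicts too large a tensor-to-scalar ratio. The BICEP/Keck limit is $r<0.036$ \cite{bk}, and LiteBIRD is designed to reach $r\sim10^{-3}$ \cite{lb}. A recent analysis of Planck, ACT and SPT data gives the spectral index $n_s=0.9701\pm0.0034$, or $0.9742\pm0.0030$ with DESI data added \cite{spt}. The running $\alpha_s$ is consistent with zero, with a positive central value \cite{act,ches}.

Two remedies have received much attention. One is to include the higher dimension operators (HDO) expected from quantum gravity \cite{cs}. The other is to let a curvaton \cite{curv} supply part of the scalar power \cite{lv,et,fky}. Suresh \cite{sur} combined them for the potential $m^2\phi^2(1+\alpha_m\phi^4)$ and obtained a linear relation between $r$ and $n_s$ at first order in $\alpha_m$. That work concluded that either effect could account for a ratio at the LiteBIRD level, and it left open how to tell the two apart. However, an effective theory contains a whole tower of operators, and a large change in $r$ need not be a first order effect.

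Existing results on higher operators rest mainly on particular families or on sampling. Destri, de Vega and Sanchez \cite{dvs} found, partly numerically, a lower limit on $r$ for double wells whose higher coefficients about the maximum are positive. Other corrected hilltop potentials give negligible $r$ \cite{sk,wolf}. Drees and Xu \cite{dx} showed that the quartic polynomial fits the data with a running of order $-10^{-3}$. Martin, Ringeval and Vennin \cite{mrv} found that negative running is statistically preferred among nearly 300 models. Boyle, Steinhardt and Turok \cite{bst} classified potentials by counting zeros of the slow-roll parameters and their derivatives. The idea of testing a truncated Taylor series at the pivot against the required duration of inflation appears in \cite{mll,ep,bs}.

We show that a suitable truncation is in fact extremal among all potentials with a given number of sign changes in their coefficients. This gives necessary and sufficient conditions on the observables, with no limit on the number, dimension or size of the operators. To our knowledge such conditions have not been obtained before. We use them to find the least curvaton contribution and to separate the two effects.

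We set $c=\hbar=1$ and take the reduced Planck mass as unity.

\section{Inflaton potential and curvaton}

Consider a canonical, minimally coupled inflaton, with the potential expanded about the minimum to which it rolls,
\begin{equation}\label{V}
V(\phi)=\sum_{n\ge2}c_n\phi^n .
\end{equation}
Let $\phi_*>0$ be the field value when the pivot scale leaves the horizon. We assume that the radius of convergence exceeds $\phi_*$ and that $V'>0$ on $(0,\phi_*]$. The \emph{number of sign changes} of $V$ is that of the sequence $c_2,c_3,\dots$, with zeros omitted.

The slow-roll parameters and the e-folding number are
\begin{equation}
\epsilon=\frac12\Big(\frac{V'}{V}\Big)^2,\quad \eta=\frac{V''}{V},\quad
\xi^2=\frac{V'V'''}{V^2},\quad N=\int_{\phi_e}^{\phi_*}\frac{V}{V'}\,d\phi .
\end{equation}
Here $\phi_e$ is the largest value below $\phi_*$ at which $\epsilon=1$, and $\xi^2$ can have either sign. Unless stated otherwise the parameters are evaluated at $\phi_*$, where slow roll is assumed. The inflaton spectrum $P^\phi_\zeta\propto V^3/V'^2$ has
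\begin{equation}\label{single}
r_\phi=16\epsilon,\qquad n_\phi-1=2\eta-6\epsilon,\qquad
\alpha_\phi=16\epsilon\eta-24\epsilon^2-2\xi^2 .
\end{equation}

It is convenient to define
\begin{equation}
a_i=\frac{(-1)^i\,V^{(i+1)}(\phi_*)}{i!\,V(\phi_*)},\qquad\text{so that}\qquad
a_0^2=2\epsilon,\quad a_1=-\eta,\quad 2a_0a_2=\xi^2 .
\end{equation}
Since $d/d\ln k=-(V'/V)\,d/d\phi$, for $i\ge1$ we have
\begin{equation}\label{ladder}
\frac{d^i\ln P^\phi_\zeta}{d(\ln k)^i}=-2\,i!\,a_0^{i-1}a_i+(\text{a function of }a_0,\dots,a_{i-1}).
\end{equation}
Hence a lower bound on $a_1,a_2,a_3,\dots$ is an upper bound on the spectral index, the running, the running of the running, and so on.

A curvaton $\sigma$ of constant mass, which does not affect the inflationary background, adds an uncorrelated spectrum $P_\zeta^\sigma$. With $\eta_\sigma=m_\sigma^2/3H^2$, its index and running are
\begin{equation}
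n_\sigma-1=2\eta_\sigma-2\epsilon,\qquad
\alpha_\sigma=4\epsilon\eta-8\epsilon^2+4\epsilon\eta_\sigma .
\end{equation}
Let $\kappa=P^\sigma_\zeta/P^\phi_\zeta$, $w=1/(1+\kappa)$ and $D=n_s-n_\phi$. Differentiating the sum of the two spectra gives the standard relations \cite{lv,et,fky}
\begin{equation}\label{mix}
r=wr_\phi,\quad n_s=wn_\phi+(1-w)n_\sigma,\quad
\alpha_s=w\alpha_\phi+(1-w)\alpha_\sigma+\frac{D^2}{\kappa}.
\end{equation}
The last term is the known positive running of a sum of two power laws \cite{kin}. The relation for $n_s$ can be written as
\begin{equation}\label{tilt}
1-n_s+\frac{2\kappa\eta_\sigma}{1+\kappa}
=\frac r8\left[1+\kappa+2\Big(1-\frac{\eta}{2\epsilon}\Big)\right].
\end{equation}
Substituting $\eta=3\epsilon-(1-n_s+D)/2$ and $2\eta_\sigma=2\epsilon-(1-n_s)+D/\kappa$ removes the curvaton mass from the running,
\begin{equation}\label{run}
\alpha_s=\frac{D^2}{\kappa}-2(1+2w)\,\epsilon\,(D-4\epsilon)-4(1+w)\,\epsilon\,(1-n_s)-2w\xi^2 .
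\end{equation}

\section{Quantum gravity operators and chaotic inflation}

\subsection*{The comparison polynomial}

Fix an integer $j\ge1$ and positive numbers $a_0,\dots,a_{j-1}$ with $a_0<\sqrt2$. For $j=1$ positivity is automatic. For $j=2$ it means that $V$ is concave at the pivot.

Write $\delta=\phi_*-\phi$. For $\ell>0$, let $W$ be the polynomial with $W(\phi_*)=1$ and
\begin{equation}\label{W}
W'(\phi)=f(\delta)=\sum_{i<j}a_i\delta^i+b\,\delta^j-C\delta^{j+1},
\end{equation}
which has a double zero at $\phi_0=\phi_*-\ell$. The conditions $f(\ell)=0$ and $\int_0^\ell f\,d\delta=1$ give
\begin{align}
b(\ell)&=\frac{j+1}{\ell^{j+1}}\Big[j+2-\sum_{i<j}\frac{j+1-i}{i+1}\,a_i\ell^{i+1}\Big],\label{b}\\
C(\ell)&=\frac{j+2}{\ell^{j+2}}\Big[j+1-\sum_{i<j}\frac{j-i}{i+1}\,a_i\ell^{i+1}\Big].\label{C}
\end{align}
Let $\ell_{\max}$ be the unique positive zero of $C$. We consider only $0<\ell\le\ell_{\max}$, where $C\ge0$. In this range $W$ has three properties that we need.

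First, $b$ decreases strictly from $+\infty$. Indeed $db/d\ell$ has the sign of
\[
-(j+1)(j+2)+\sum_{i<j}\frac{(j+1-i)(j-i)}{i+1}\,a_i\ell^{i+1},
\]
and $C\ge0$ bounds the sum by $(j+1)^2$.

Second, $f(\delta)/\delta^j$ has a strictly negative derivative and vanishes at $\ell$. Thus $W'>0$ on $(\phi_0,\phi_*]$ and $W''(\phi_0)>0$. Expanded about $\phi_0$, the polynomial $W$ contains only the powers $2,\dots,j+2$. It is therefore a potential of the form (\ref{V}) with at most $j$ sign changes.

Third, $y=W/W'$ satisfies
\begin{equation}\label{slope}
\frac{dy}{d\phi}=1+\frac{Wf'}{f^2}\ge\frac12\qquad\text{on }(\phi_0,\phi_*].
\end{equation}
This is clear where $f'\ge0$. In $f'$ no negative coefficient precedes a positive one, so $\delta^{-K}f'$ is non-increasing for some $K\ge0$. If $f'(\delta)<0$, it follows that $f'(\delta')\le f'(\delta)$ for $\delta'>\delta$. Then $f$ lies below its tangent and $W=\int_\delta^\ell f\le f^2/(2|f'|)$, which proves (\ref{slope}).

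By (\ref{slope}), $y$ crosses the value $1/\sqrt2$ once and transversally. The e-folding number $N(\ell)$ of $W$ is therefore continuous in $\ell$ and in the $a_i$. The interval left after the end of inflation contributes $\int y\,dy/y'\le1/2$ to the integral of $y$. Hence
\begin{equation}\label{L}
L(\ell)-\tfrac12\le N(\ell)\le L(\ell),\qquad L(\ell)\equiv\int_{\phi_0}^{\phi_*}y\,d\phi .
\end{equation}

\subsection*{The bound}

\noindent\textbf{Theorem.} \emph{Let $j$ and $a_0,\dots,a_{j-1}$ be as above.}

\emph{(i) Suppose that $V$ has these $a_i$, has at most $j$ sign changes, and has $a_j\le b(\ell)$ for some $\ell\le\ell_{\max}$. Then $\ell\le\phi_*$ and}
\begin{equation}\label{comp}
\frac{V'}{V}\le\frac{W'}{W}\qquad\text{on }(\phi_0,\phi_*].
\end{equation}
\emph{Consequently $N\ge N(\ell)$, and the inequality is strict if $a_j<b(\ell)$.}

\emph{(ii) For $0<N<N(\ell_{\max})$ there is a unique $\ell_N$ with $N(\ell_N)=N$. A potential with at most $j$ sign changes and prescribed values of $a_0,\dots,a_j$ and $N$ exists if and only if}
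\begin{equation}\label{main}
a_j\ge b(\ell_N).
\end{equation}
\emph{The polynomial $W$ attains equality.}

\medskip
We need a classical form of the rule of signs, which goes back to Laguerre (see \cite{ps}). We include its proof.

\medskip
\noindent\textbf{Lemma.} \emph{Let $G(\phi)=\sum G_n\phi^n$, and let $t>0$ lie inside its disc of convergence. Write $G(\phi)=T_0+(\phi-t)\sum_{n\ge0}T_{n+1}\phi^n$. For every subsequence of $(T_n)$ with strictly alternating signs, $(G_n)$ has a subsequence with the same signs.}

\medskip
\noindent\emph{Proof.} We have $t^nT_n=\sum_{m\ge n}G_mt^m$. If $n<n'$ and $T_nT_{n'}<0$, then $\sum_{n\le m<n'}G_mt^m$ has the sign of $T_n$, and so does one of its terms. For the last member of the subsequence, use the whole tail of the series. The blocks so obtained are disjoint and ordered. \hfill$\square$

\medskip
\noindent\emph{Proof of (i).} Normalize $V(\phi_*)=1$ and write
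\begin{equation}
V'(\phi)=\sum_{i<j}a_i\delta^i+\delta^j\rho(\phi),\qquad \rho(\phi)=\sum_{n\ge0}\rho_n\phi^n,\qquad \rho(\phi_*)=a_j .
\end{equation}
Apply the Lemma $j$ times with $t=\phi_*$, first to $V'$ and then to each successive quotient. It shows that the sequence
\begin{equation}\label{seq}
a_0,\ -a_1,\ \dots,\ (-1)^{j-1}a_{j-1},\ (-1)^j\rho_0,\ (-1)^j\rho_1,\ \dots
\end{equation}
has at most $j$ sign changes. Its first $j$ entries already use $j-1$ of them. Therefore no positive $\rho_n$ precedes a negative one.

Now
\begin{equation}
V'-W'=\delta^jh(\phi),\qquad h(\phi)=\rho(\phi)-b+C(\phi_*-\phi).
\end{equation}
The coefficients of $h'$ are $\rho_1-C,\,2\rho_2,\,3\rho_3,\dots$. Since $C\ge0$, no positive one precedes a negative one. So either $h'\le0$ throughout, or $\phi^{-K}h'$ is non-decreasing for some $K$. In both cases $h$ first falls and then rises on $[0,\phi_*]$, and either part may be absent. Also $h(\phi_*)=a_j-b\le0$. Hence there is a $\phi_1\in[0,\phi_*]$ such that $h\le0$ on $[\phi_1,\phi_*]$, while $h$ is positive and non-increasing on $[0,\phi_1)$.

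Suppose that $\ell>\phi_*$. Then $W'(0)>0=V'(0)$, so $h(0)<0$ and $\phi_1=0$. This gives $1=\int_0^{\phi_*}V'\le\int_0^{\phi_*}W'<1$, a contradiction. Thus $\phi_0\ge0$, and $V(\phi_0)\ge0$.

For $\phi>\phi_0$ with $\phi\ge\phi_1$ we have $V'\le W'$. Integrating down from $\phi_*$ gives $V\ge W$, and (\ref{comp}) follows. For $\phi_0<\phi<\phi_1$, consider
\begin{equation}
\frac{V'}{W'}=1+h\,\frac{\delta^j}{f(\delta)} .
\end{equation}
Both $h$ and $\delta^j/f$ are positive and non-increasing in $\phi$ on this interval. Therefore
\begin{equation}
V(\phi)\ge\int_{\phi_0}^{\phi}\frac{V'}{W'}\,W'\,d\phi'\ge\frac{V'(\phi)}{W'(\phi)}\,W(\phi),
\end{equation}
which is again (\ref{comp}).

By (\ref{comp}), inflation in $V$ continues at least to the field value where it ends in $W$, and the integrand of $N$ is at least as large. Hence $N\ge N(\ell)$. If $a_j<b$, then (\ref{comp}) is strict just below $\phi_*$, and $N>N(\ell)$. \hfill$\square$

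\medskip
\noindent\emph{Proof of (ii).} Apply (i) to a comparison polynomial of greater length, which has a smaller $b$. This shows that $N(\ell)$ is strictly increasing. For small $\ell$ we have $b>0$, so $f\ge a_0(1-\delta/\ell)$. Also $\ell f$ stays bounded, so $W\le\text{const}\cdot(1-\delta/\ell)$. Thus $y$ is bounded and $N(\ell)\to0$ as $\ell\to0$. This gives a unique $\ell_N$. Necessity of (\ref{main}) follows from (i), and $W$ realizes equality.

It remains to realize target values $\bar a_0,\dots,\bar a_j,\bar N$ with $\bar a_j>b(\ell_{\bar N})$. Take a small closed box in the variables $(a_0,\dots,a_{j-1},\ell)$, centred on $(\bar a_0,\dots,\bar a_{j-1},\ell_{\bar N})$, on which $C>0$ and $b<\bar a_j$. Make it so narrow in the $a_i$ that $N(\ell)-\bar N$ has opposite signs on its two $\ell$ faces. Put $\phi_0=0$ and $\phi_*=\ell$, and add one operator of dimension $M>j+2$:
\begin{equation}
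V=W+(-1)^j\lambda\,\psi_M,\qquad
\psi_M=\frac{j!\,\ell^{j+1}(\phi/\ell)^M}{M(M-1)\cdots(M-j)} .
\end{equation}
Choose $\lambda=(\bar a_j-b)/[1-(-1)^j\bar a_j\psi_M(\ell)]$. Then $V$ has $a_j=\bar a_j$, and $\lambda$ is positive and bounded for large $M$. The new coefficient has the sign $(-1)^j$ of the leading coefficient of $W$, so it adds no sign change.

The derivatives of $\psi_M$ of order at most $j$ are $O(1/M)$ on $[0,\ell]$, and $\psi_M'=O(\phi/M)$. Since $W'/\phi$ is bounded below by a positive constant, $V'/W'\to1$ uniformly. Near the end of inflation $\psi_M''$ also tends to zero, so the crossing $\epsilon=1$ remains unique and transversal. Thus the values of $(a_0,\dots,a_{j-1},N)$ for $V$ are continuous on the box and converge uniformly to those for $W$. For large $M$, each of them minus its target has opposite signs on the corresponding pair of faces. The Poincar\'e--Miranda theorem \cite{pm} then gives a point of the box at which all the differences vanish. \hfill$\square$

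\medskip
The comparison of e-folding numbers also holds for the exact background. With $u=-\dot\phi/H$, the field and Friedmann equations give
\begin{equation}
\frac{du}{d\delta}=\Big(3-\frac{u^2}{2}\Big)\Big(\frac{V'}{uV}-1\Big).
\end{equation}
Start both potentials at $\phi_*$ with the same $u\in(0,\sqrt2)$. By (\ref{comp}) and the comparison principle for a first order equation, $u_V\le u_W$ until inflation in $W$ ends at $u_W=\sqrt2$. This happens before $\phi_0$, since $W'/W$ is not integrable there. The exact number of e-folds $\int d\delta/u$ is therefore at least as large for $V$ as for $W$.

\subsection*{One sign change}

For $j=1$ put $p=a_0\ell\in(0,2]$ and $x=\delta/\ell$. The comparison polynomial is the cubic $W=(1-x)^2[1+(2-p)x]$. It has $b=2(3-2p)/\ell^2$ and $L=\ell^2I(p)$, where
\begin{equation}\label{I}
I(p)=\int_0^1(1-x)\,\frac{1+(2-p)x}{p+3(2-p)x}\,dx
=\frac16\left[1-\frac1z-\frac{\ln(1-z)}{z^2}\right]
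\end{equation}
and $z=3(2-p)/(6-2p)$. Call the numerator and denominator of the fraction in the integrand $A\ge1$ and $B\ge p$. Then $-\partial_p\ln(A/B)=(1-x)/AB$ lies between $0$ and $1/p$. Hence $I$ decreases with $p$, while $p^2I$ increases.

Let $V$ have at most one sign change. If $\eta>\epsilon$, part (i) with $p=2$ gives $r_\phi\ge16/(2N+1)$, the value for the quadratic potential. Otherwise define $p\in(0,2]$ by $a_1=b$, that is, by
\begin{equation}\label{g}
1-\frac{\eta}{2\epsilon}=g(p)\equiv1-\frac4p+\frac6{p^2}.
\end{equation}
Then $r_\phi=8p^2/\ell^2$ and $1-n_\phi=(3p^2-8p+12)/\ell^2$. Part (i) and (\ref{L}) give
\begin{equation}\label{one}
r_\phi\ge\frac{8p^2I(p)}{N+1/2},\qquad
1-n_\phi\ge\frac{(3p^2-8p+12)\,I(p)}{N+1/2}.
\end{equation}

\subsection*{Two sign changes}

For $j=2$ we need $a_1=(1-n_\phi-3r_\phi/8)/2>0$. Put $p=a_0\ell$, $q=a_1\ell^2$ and $Y=C\ell^4=12-8p-2q$. The comparison polynomial is now a quartic, with $b=3(4-3p-q)/\ell^3$ and
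\begin{equation}\label{L2}
L=\ell^2\int_0^1(1-x)\,\frac{1+(2-p)x+Yx^2/4}{p+(p+q)x+Yx^2}\,dx .
\end{equation}
For $N<N(\ell_{\max})$, the condition (\ref{main}) becomes the sharp bound
\begin{equation}\label{two}
\alpha_\phi\le-\frac{12p\,(4-3p-q)}{\ell^4}-r_\phi a_1-\frac{3r_\phi^2}{32}
\qquad\text{at }\ell=\ell_N .
\end{equation}
The inequality also holds for any $\ell\le\ell_{\max}$ with $L(\ell)\ge N+1/2$. Thus no potential with at most two sign changes has a larger running than the renormalizable quartic with the same $r_\phi$, $n_\phi$ and $N$.

\section{Combined effect of curvaton and quantum gravity operators}

Inserting the Theorem for $j=1$ into (\ref{tilt}) gives the joint relation. Suppose that $(1+\kappa)r<16/(2N+1)$, and let $p_N=a_0\ell_N$ with $a_0^2=(1+\kappa)r/8$. A potential with at most one sign change yields the values $r,n_s,N$ with a curvaton of given $\kappa$ and $\eta_\sigma$ if and only if
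\begin{equation}\label{joint}
1-n_s+\frac{2\kappa\eta_\sigma}{1+\kappa}\ \ge\ \frac r8\,\big[\,1+\kappa+2g(p_N)\,\big].
\end{equation}
In the limit $p_N\to2$, equality gives the relation for the quadratic potential with a curvaton, which agrees with \cite{sur} for $\kappa\gg1$. Equation (\ref{joint}) replaces the first order relation of that work, and it covers every tower with one sign change.

In the rest of this section we take $N\le60$ and write $R(p)=8p^2I(p)/60.5$. All the numbers come from evaluating the elementary integrals given here. No fit to data is involved. Table \ref{tab} lists the bounds, with the parameter values needed to check them.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc|cc}
 & \multicolumn{2}{c|}{one sign change,} & \multicolumn{2}{c|}{two sign changes,} & \multicolumn{2}{c}{one sign change,}\\
 & \multicolumn{2}{c|}{no curvaton} & \multicolumn{2}{c|}{no curvaton} & \multicolumn{2}{c}{light curvaton}\\
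$r$ & $p_0$ & $n_s<$ & $\ell$ & $10^3\alpha_s<$ & $p_1$ & $\kappa>$\\ \hline
$0.036$ & $0.848$ & $0.954$ & $11.72$ & $-0.67$ & $1.050$ & $0.40$\\
$0.010$ & $0.393$ & $0.925$ & $9.25$ & $-1.15$ & $0.600$ & $1.04$\\
$0.001$ & $0.105$ & $0.873$ & $6.30$ & $-1.73$ & $0.209$ & $2.37$
\end{tabular}
\caption{Bounds for $N\le60$. The bounds on $\alpha_s$ and $\kappa$ are for $n_s=0.97$. Each value of $\ell$ has $L(\ell)>60.5$ in (\ref{L2}), and the bound on $\alpha_s$ follows from (\ref{two}).\label{tab}}
\end{table}

\paragraph{One sign change without a curvaton.}
Suppose that $r_\phi\le R(p_0)$ with $p_0\le4/3$. Then $\eta\le\epsilon$, and the first inequality in (\ref{one}) gives $p\le p_0$. The right side of the second inequality decreases for $p\le4/3$, so it may be evaluated at $p_0$. This gives the first block of the table. In particular
\begin{equation}\label{nogo}
r\le0.036\quad\Longrightarrow\quad n_s<0.954,
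\end{equation}
which is more than four standard deviations below both values quoted in the Introduction.

This excludes a mass term with any single additional operator, of any dimension and strength. It also excludes a mass term with any tower of one sign, and any positive tower followed by a negative one. The potential $m^2\phi^2(1+\alpha_m\phi^4)$ is covered for both signs of $\alpha_m$. The suggestion in \cite{sur} that this operator alone can give a small $r$ at the observed $n_s$ therefore does not hold. The linear relation used there treats $n_s$ as free, whereas $\alpha_m$ and $N$ fix both $r$ and $n_s$.

\paragraph{Two sign changes without a curvaton.}
Consider the window $r\le0.036$, $0.965\le n_s\le0.985$, in which $a_1>0$. At $\ell=\ell_{\max}$ the quartic reduces to a cubic, so $N(\ell_{\max})>60$ by (\ref{nogo}). By part (ii) a quartic realizes every point of the window, in agreement with the scan in \cite{dx}. Two is thus the least number of sign changes that the data allow.

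The running is negative throughout the window. To see this, choose $\ell$ so that $b=0$. Then $q=4-3p$ and $Y=4-2p>0$, and $L=\ell^2J(p)$ with
\begin{equation}
J(p)=\int_0^1(1-x)\,\frac{1+(2-p)(x+x^2/2)}{p+2(2-p)(x+x^2)}\,dx .
\end{equation}
With $A$ and $B$ defined as after (\ref{I}), we now have $-\partial_p\ln(A/B)=(1-x^2)/AB$. So $J$ decreases and $p^2J$ increases. Moreover
\begin{equation}
L=\frac{(3p^2-6p+8)\,J(p)}{1-n_s}=\frac{8p^2J(p)}{r},\qquad J(0.81)>0.419 .
\end{equation}
The first expression for $p\le0.81$, and the second for $p\ge0.81$, give $L>61$. If $a_2\le0$, part (i) would give $N>60$. Therefore $\xi^2>0$ and
\begin{equation}\label{neg}
\alpha_s<-ra_1-\frac{3r^2}{32}<0 .
\end{equation}
A vanishing or positive running in this window requires at least three sign changes.

For $r\le10^{-3}$ the bound is stronger. Suppose that $\xi^2\le5\times10^{-4}$. Choose $\ell$ with $a_0b=2.5\times10^{-4}$, so that $a_2\le b$, and put $\delta=a_0\tau$. Since $a_1\le0.0175$ and $a_0^2\le1/8000$,
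\[
\frac{f}{a_0}\le Q(\tau)\equiv1+0.0175\,\tau+2.5\times10^{-4}\,\tau^2,\qquad
W\ge1-\frac{F(\tau)}{8000},
\]
where $F(\tau)=\int_0^\tau Q$. As $F(400)<8000$, the range $\tau\le400$ lies within $\delta<\ell$. The inequalities $Q\ge0.049\,\tau$ and $Q\ge2.5\times10^{-4}\tau^2$ give $F/Q\le\tau/3+26$. Hence
\begin{equation}
L\ge\int_0^{400}\frac{d\tau}{Q}-\frac1{8000}\int_0^{400}\Big(\frac\tau3+26\Big)d\tau>65.5-4.7>60.5 .
\end{equation}
This contradicts $N\le60$. Thus $\xi^2>5\times10^{-4}$, and (\ref{single}) gives $\alpha_s<-10^{-3}$.

\paragraph{One sign change with a light curvaton.}
Let $\eta_\sigma$ be negligible. If $\eta\le\epsilon$, then (\ref{tilt}), (\ref{g}) and (\ref{one}) give
\begin{equation}
(1+\kappa)r\ge R(p),\qquad 1-n_s\ge\Psi(p)\equiv\frac{R(p)}8+\frac{r\,g(p)}4 .
\end{equation}
Since $R'\le2R/p$ and $g'=-4(3-p)/p^3$, the function $\Psi$ decreases on $(0,p_1]$ whenever $p_1^2R(p_1)<4r(3-p_1)$. The values of $p_1$ in the table satisfy this condition and have $\Psi(p_1)>0.03$. Therefore $n_s\ge0.97$ forces $p>p_1$, and
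\begin{equation}
1+\kappa>R(p_1)/r .
\end{equation}
If $\eta>\epsilon$ the same conclusion follows from $r_\phi\ge R(2)$. This gives the last block of the table. The curvaton must supply more than half of the scalar power at $r=0.01$, and more than $70\%$ at $r=10^{-3}$.

\paragraph{One sign change with a massive curvaton.}
By (\ref{joint}), a positive $\eta_\sigma$ permits a smaller $\kappa$, but the running then becomes large. Let $r\le10^{-3}$, $n_s\ge0.965$ and $\kappa\le1$. Then $r_\phi\le0.002<R(0.155)$, and (\ref{one}) gives $n_\phi<0.888$. Thus $D>0.077$, $\epsilon\le1.25\times10^{-4}$ and $\eta<0$.

By the Lemma, the sequence $V',V'',V'''$ at $\phi_*$ has at most one sign change. Since $V'>0>V''$, we get $\xi^2\le0$. Equation (\ref{run}) now gives, for every $\eta_\sigma$,
\begin{equation}
\alpha_s\ge D^2-6\epsilon D-8\epsilon\times0.035>5\times10^{-3}.
\end{equation}

\paragraph{The quadratic potential with a curvaton.}
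Here $\epsilon=\eta=1/(2N+1)$, $\xi^2=0$ and $D=4\epsilon-(1-n_s)$. Equation (\ref{run}) reduces to
\begin{equation}
\alpha_s=\frac{D^2}{\kappa}-\frac{2(1-n_s)}{2N+1}.
\end{equation}
For $n_s\ge0.965$ and $N\ge40$ this exceeds $-9\times10^{-4}$, whatever the values of $\kappa$ and $\eta_\sigma$.

\paragraph{Separation of the two effects.}
For $r\le10^{-3}$, $0.965\le n_s\le0.985$ and $40\le N\le60$, we have shown the following.
\begin{center}
\begin{tabular}{l|l}
Mechanism & Prediction\\ \hline
HDO alone, at most one sign change & impossible\\
HDO alone, two sign changes & $\alpha_s<-10^{-3}$\\
Quadratic potential and a curvaton & $\alpha_s>-9\times10^{-4}$\\
At most one sign change and a curvaton with $\kappa\le1$ & $\alpha_s>5\times10^{-3}$
\end{tabular}
\end{center}
The simplest viable quantum gravity explanation gives a range of the running that is disjoint from the ranges of both curvaton explanations.

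\section{Conclusion}

The number of sign changes in the Wilson coefficients determines how far higher dimension operators can move the predictions of chaotic inflation. The cubic polynomial gives the largest spectral index for one sign change, and the quartic gives the largest running for two. The Theorem extends this to any number of sign changes and identifies all the attainable values. One sign change is excluded unless a curvaton contributes, and (\ref{joint}) gives the exact condition on that contribution. Two sign changes are allowed, but they predict a negative running.

These results assume a canonical, minimally coupled inflaton whose expansion about the minimum converges beyond the pivot. The spectra are computed at leading order in slow roll. Towers with three or more sign changes are not restricted by (\ref{neg}), and a dominant curvaton combined with a general tower is not covered by the last table. A measurement of the running therefore cannot identify the mechanism in every case.

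The present uncertainty on $\alpha_s$ is about $5\times10^{-3}$ \cite{act}, comparable to the signal predicted for a subdominant curvaton. Separating the quadratic curvaton model from a tower with two sign changes will need an accuracy better than $10^{-3}$. A confirmed positive running would exclude all single field towers with fewer than three sign changes in the window considered.

\begin{thebibliography}{99}
\bibitem{linde} A. D. Linde, Phys. Lett. B \textbf{129}, 177 (1983).
\bibitem{bk} BICEP/Keck Collaboration, Phys. Rev. Lett. \textbf{127}, 151301 (2021).
\bibitem{lb} LiteBIRD Collaboration, Prog. Theor. Exp. Phys. \textbf{2023}, 042F01 (2023).
\bibitem{spt} Y. Omori et al., arXiv:2608.31136.
\bibitem{act} E. Calabrese et al., JCAP \textbf{11}, 063 (2025).
\bibitem{ches} Z. Cheslog et al., arXiv:2609.35964.
\bibitem{cs} X. Calmet and V. Sanz, arXiv:1403.5100.
\bibitem{curv} K. Enqvist and M. S. Sloth, Nucl. Phys. B \textbf{626}, 395 (2002); D. H. Lyth and D. Wands, Phys. Lett. B \textbf{524}, 5 (2002); T. Moroi and T. Takahashi, Phys. Lett. B \textbf{522}, 215 (2001).
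\bibitem{lv} D. Langlois and F. Vernizzi, arXiv:astro-ph/0403258.
\bibitem{et} K. Enqvist and T. Takahashi, arXiv:1306.5958.
\bibitem{fky} T. Fujita, M. Kawasaki and S. Yokoyama, arXiv:1404.0951.
\bibitem{sur} P. K. Suresh, arXiv:2104.09228.
\bibitem{dvs} C. Destri, H. J. de Vega and N. G. Sanchez, arXiv:0906.4102.
\bibitem{sk} N. K. Stein and W. H. Kinney, arXiv:2210.05757.
\bibitem{wolf} W. J. Wolf, arXiv:2407.00358.
\bibitem{dx} M. Drees and Y. Xu, arXiv:2104.03977 and arXiv:2209.07545.
\bibitem{mrv} J. Martin, C. Ringeval and V. Vennin, arXiv:2404.15089.
\bibitem{bst} L. A. Boyle, P. J. Steinhardt and N. Turok, arXiv:astro-ph/0507455.
\bibitem{mll} M. Malquarti, S. M. Leach and A. R. Liddle, arXiv:astro-ph/0310498.
\bibitem{ep} R. Easther and H. Peiris, arXiv:astro-ph/0604214.
\bibitem{bs} L. Boyle and P. J. Steinhardt, arXiv:0810.2787.
\bibitem{kin} W. H. Kinney, A. Moradinezhad Dizgah, B. A. Powell and A. Riotto, arXiv:1203.0693.
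\bibitem{ps} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II} (Springer, 1976), Part V, Chapter 1.
\bibitem{pm} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).
\end{thebibliography}

\end{document}
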